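\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\mnh}{|N_h|}
\newcommand{\sls}{\Sigma_{\lambda,\sigma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

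\begin{document}

\title[CMC surfaces containing a vertical line]
{Constant mean curvature surfaces containing a vertical line in
sub-Riemannian $3$-space forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A constant mean curvature surface without singular points in a
sub-Riemannian $3$-space form is ruled by geodesics. Hurtado and Rosales
described the complete surfaces of this type which contain a vertical line,
and found among them strongly stable non-vertical examples in the hyperbolic
model. We give a short proof of their theorem from the structure equations of
the horizontal unit bundle. It uses no Jacobi operator, no stability
criterion and no earlier variation formula. The argument also gives the sharp
range of stability, which is twice the known one, and corrects the
completeness assertion in one case.
\end{abstract}

\maketitle

\section{Introduction}
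\label{sec:intro}

Let $\mm(\kappa)$ be the simply connected sub-Riemannian $3$-space form of
Webster curvature $\kappa\in\{-1,0,1\}$. A surface in $\mm(\kappa)$ with
empty singular set and constant mean curvature (CMC) equal to $H$ is a
critical point of $A+2HV$, where $A$ is the sub-Riemannian area and $V$ is
the volume. It is called \emph{strongly stable} when the second variation of
this functional is nonnegative.

Complete surfaces with these properties are scarce. In the Heisenberg group
$\mm(0)$ the only minimal ones are the vertical planes, see \cite{hrr},
\cite{dgnp-stable} and \cite{gr-stable}. Rosales~\cite{rosales} proved that a
$C^2$ example in $\mm(\kappa)$ satisfies $H^2+\kappa\leq 0$, and that it is
vertical if equality holds. Non-vertical examples in the remaining case,
$\kappa=-1$ and $H^2<1$, were found by Hurtado and Rosales~\cite{hr}. They
considered the surfaces $\sls$ swept out by geodesics of curvature $\la$
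which leave the vertical axis at a prescribed angle, a family studied for
$\kappa=\la=0$ in \cite{ch} and \cite{dgnp}. Their main theorem
\cite[Thm.~4.1]{hr} decides when $\sls$ is immersed, vertical or free of
singular points. It also gives a sufficient condition for strong stability,
and shows that the family includes every complete CMC surface with empty
singular set through a vertical line.

The proof in \cite{hr}, which is the only one we know, rests on a good deal
of earlier work. The geometry of $\sls$ is obtained from the Jacobi fields of
\cite{rosales}, in three cases according to the sign of $\la^2+\kappa$, and
from the theory of $C^1$ surfaces in \cite{gr}. For stability one starts from
the general second variation formula of \cite[Thm.~7.1]{hr2} and passes to a
Jacobi operator $\mathcal{L}$. Then one proves a criterion in the spirit of
Fischer-Colbrie and Schoen~\cite{fcs}, and evaluates $\mathcal{L}(\mnh)$ by
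means of the Riemannian shape operator and \cite[Lem.~6.5]{rosales}.

In this note we prove the theorem without any of those results. Our tool is
the system of structure equations \eqref{eq:structure}, which merely restates
the bracket relations of $\mm(\kappa)$. Integrating it along geodesics we get
cylindrical coordinates, valid for all $\kappa$ and $\la$, in which the
geometric assertions can be read off. The same system and Stokes' theorem
reduce both variations of $A+2\la V$ to one $3\times3$ determinant. For the
surfaces $\sls$ in $\mm(-1)$ the outcome is
\begin{equation}
\label{eq:intro}
(A+2\la V)''(0)=\iint\Big\{\frac{\big((vf)_s\big)^2}{v}
+2\,\big(2(1-\la^2)-\theta'\big)\,f^2\Big\}\,ds\,d\eps.
\end{equation}
Here $v\,ds\,d\eps$ is the area element, $f$ is a positive multiple of the
normal velocity, and $\theta(\eps)$ is the Euclidean angle of the ruling at
height $\eps$. Stability is then visible from the sign of the integrand.

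Our statement, Theorem~\ref{th:main}, differs from \cite[Thm.~4.1]{hr} in two
respects. First, strong stability is obtained there for $\theta\in C^3$ with
$0\leq\theta'\leq1-\la^2$, and strict stability when the last inequality is
strict. We get strict stability for $\theta\in C^2$ with
$0\leq\theta'\leq2(1-\la^2)$, and the upper bound is optimal. Second, the
assertion in \cite{hr} that $\sls$ is complete whenever it is immersed fails
for some minimal surfaces in $\mm(1)$, see Example~\ref{ex:incomplete}. We
determine the exceptions exactly and prove completeness in all other cases.
The results of \cite{hr} on general Sasakian manifolds and on the stability
of surfaces with singular points are not treated here.

Several ideas below come from earlier work. Cheng, Hwang, Malchiodi and Yang
\cite[Sects.~2 and 6]{chmy} wrote the area as the integral of a $2$-form,
computed its variations by moving frames, and used this form as a
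calibration. The $3$-form in \eqref{eq:pc} plays the role of the
Poincar\'e--Cartan form of Bryant, Griffiths and Grossman~\cite{bgg}, whose
formalism was applied to sub-Riemannian CMC surfaces by Hladky and
Pauls~\cite{hp}. The linear system in Lemma~\ref{lem:cyl} is a first order
version of the Jacobi equation in \cite[Sect.~3]{rosales}. What keeps our
computation short, and valid in low regularity, is that we do not adapt the
frame to the deformed surfaces: its angle is frozen during the variation.

There are three further sections. Section~\ref{sec:prelim} fixes the notation
and introduces the cylindrical coordinates. The variation formulas are
derived in Section~\ref{sec:var}, and the theorem is stated and proved in
Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

We follow the definitions of \cite{hr}. The subscripts $s$, $t$, $\eps$ and
$\delta$ denote partial derivatives.

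\subsection{Space forms and their geodesics}

The model $M:=\mm(\kappa)$ is the universal cover of $\mathrm{SL}(2,\rr)$,
the Heisenberg group or the sphere $\mathbb{S}^3\subset\mathbb{C}^2$, for
$\kappa=-1,0,1$ respectively. It has a global frame $\{X,Y,T\}$ with
\begin{equation}
\label{eq:brackets}
[X,Y]=-2T,\qquad [X,T]=2\kappa Y,\qquad [Y,T]=-2\kappa X,
\end{equation}
see \cite[Sect.~2.2]{rosales}. We declare this frame positive and
orthonormal. The resulting metric $\escpr{\cdot\,,\cdot}$ is complete, and
$D$ denotes its Levi-Civita connection. The \emph{horizontal} plane is
spanned by $X$ and $Y$, and $J$ is its rotation given by $JX=Y$, $JY=-X$. The
isometries preserving $T$ and $J$ act transitively on $M$, and two sets
related by one of them are \emph{congruent}. \emph{Vertical lines} are the
integral curves of $T$. The one through the identity is the \emph{vertical
axis} $\Ga:\rr\to M$.

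We call $\om$ the \emph{angle} of the vector $\cos\om\,X+\sin\om\,Y$. Koszul's
formula gives $D_XX=D_YY=D_XY+D_YX=0$. So a unit speed horizontal curve $\ga$
whose velocity has angle $\om$ satisfies
$D_{\dot\ga}\dot\ga=\dot\om\,J\dot\ga$. It is a \emph{CC-geodesic of
curvature $\la$} if $D_{\dot\ga}\dot\ga=-2\la\,J\dot\ga$, that is, if
$\dot\om=-2\la$.

\subsection{Surfaces and mean curvature}
\label{subsec:surfaces}

Let $\Sg$ be an oriented $C^1$ surface immersed in $M$, with unit normal $N$,
and let $N_h$ be the horizontal part of $N$. The \emph{singular set} is
$\{N_h=0\}$. Away from it we put $\nu_h:=N_h/\mnh$ and $Z:=J\nu_h$. The field
$Z$ is tangent to $\Sg$, and its integral curves are the \emph{characteristic
curves}. The surface has \emph{constant mean curvature} $H=\la$ if $Z$ is
$C^1$ along these curves and $\escpr{D_ZZ,\nu_h}=2\la$. Since $\nu_h=-JZ$,
this says exactly that the characteristic curves are CC-geodesics of
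curvature $\la$. The surface is \emph{vertical} if $T$ is everywhere tangent
to it, and \emph{complete} if the induced Riemannian metric is complete.

\subsection{Structure equations and cylindrical coordinates}

Fix $\la\in\rr$ and set
\[
c:=\la^2+\kappa.
\]
We identify the bundle of unit horizontal vectors with $M\times\mathbb{S}^1$
by means of the angle $\om$, and on it we write $Z:=\cos\om\,X+\sin\om\,Y$.
Let $\{\alpha,\beta,\eta,d\om\}$ be the coframe dual to
$\{Z,JZ,T,\ptl_\om\}$, and let $\xi:=d\om+2\la\alpha-2\kappa\eta$. The fields
$Z,JZ,T$ satisfy the same relations \eqref{eq:brackets} as $X,Y,T$, while
$[\ptl_\om,Z]=JZ$ and $[\ptl_\om,JZ]=-Z$. In dual form,
\begin{equation}
\label{eq:structure}
d\alpha=(\xi-2\la\alpha)\wedge\beta,\quad
d\beta=\alpha\wedge\xi,\quad
d\eta=2\,\alpha\wedge\beta,\quad
d\xi=(2\la\xi-4c\,\alpha)\wedge\beta.
\end{equation}
The CC-geodesics of curvature $\la$ are the projections of the orbits of the
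complete vector field $G:=Z-2\la\,\ptl_\om$. The $\rr^3$-valued form
$\Theta:=(\xi,\beta,\eta)$ satisfies
\begin{equation}
\label{eq:L}
\Theta(G)=0,\qquad d\Theta(G,\cdot)=L\Theta,\qquad\text{where }
L(x_1,x_2,x_3):=(-4c\,x_2,\;x_1,\;2x_2).
\end{equation}

Let $S(s)$ be the solution of $S''+cS=0$ with $S(0)=0$ and $S'(0)=1$, and let
$C:=S'$. Thus $C^2+cS^2=1$.

\begin{lemma}
\label{lem:cyl}
Let $s\mapsto\Phi(s,\eps,\delta)$ be the CC-geodesic of curvature $\la$
leaving $\Ga(\eps)$ with angle $\delta+2\kappa\eps$. Then $\Phi:\rr^3\to M$
is smooth and, for $Z=\Phi_s$, we have $d\Phi=\alpha\,Z+\beta\,JZ+\eta\,T$
with
\begin{equation}
\label{eq:cyl}
\alpha=ds-\la S^2\,d\delta,\qquad \beta=SC\,d\delta,\qquad
\eta=d\eps+S^2\,d\delta.
\end{equation}
\end{lemma}

\begin{proof}
Pull back the forms by the lift $(\Phi,\delta+2\kappa\eps-2\la s)$. This map
is given by the flow of $G$, so it is smooth and sends $\ptl_s$ to $G$. By
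Cartan's formula, $\Theta_s=L\Theta$ and $\alpha_s=-2\la\beta$. At $s=0$ we
have $\Theta=(d\delta,0,d\eps)$ and $\alpha=ds$. The forms \eqref{eq:cyl},
together with $\xi=(1-2cS^2)\,d\delta$, solve this linear initial value
problem.
\end{proof}

\section{Variations of ruled surfaces}
\label{sec:var}

\subsection{Stationary and stable surfaces}

A \emph{variation} of $\Sg$ is a $C^1$ map $\varphi:I\times\Sg\to M$, with
$I$ an interval around $0$, such that the maps $\varphi(t,\cdot)$ are
immersions which agree with the given one for $t=0$, and also outside a fixed
compact set $K$. Its \emph{velocity} is $U:=\varphi_t(0,\cdot)$. The area
$A(t)$ is the integral over $K$ of $\mnh\,da$ for the immersion
$\varphi(t,\cdot)$, where $da$ is the Riemannian area element. The volume
$V(t)$ is the integral over $[0,t]\times K$ of the pullback of the volume
form of $M$.

The surface is \emph{volume-preserving area-stationary} if $A'(0)=0$ whenever
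$V$ is constant. Statements about $A'(0)$ refer to all the variations for
which this derivative exists. Such a surface, of mean curvature $H$, is
\emph{strongly stable} if $(A+2HV)''(0)\geq0$ for every $C^2$ variation. It
is \emph{strictly stable} if, in addition, equality holds precisely when $U$
is tangent to $\Sg$.

\subsection{The variation formulas}

Both derivatives come from the same identity.

\begin{proposition}
\label{prop:var}
Let $F:\rr^2\to M$ be a $C^1$ map whose curves $s\mapsto F(s,\eps)$ are
CC-geodesics of curvature $\la$. Suppose that the angle $\om$ of $F_s$ is
$C^1$ and that $v:=\escpr{F_\eps,T}>0$.
\begin{itemize}
\item[(i)] $F$ is an immersion with empty singular set. For the normal $N$ in
the direction of $F_s\times F_\eps$ we have $Z=F_s$, $H=\la$ and
$(A+2\la V)'(0)=0$.
\item[(ii)] If $F$, $\om$ and the variation are $C^2$, and
$f:=\escpr{U,N}/\mnh$, then
\begin{equation}
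\label{eq:second}
(A+2\la V)''(0)=\iint\Big\{\frac{\big((vf)_s\big)^2}{v}
-(v_{ss}+4cv)\,f^2\Big\}\,ds\,d\eps.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The horizontal part of $F_s\times F_\eps$ is $-v\,JF_s\neq0$. Hence $F$ is an
immersion without singular points, $Z=F_s$ and $H=\la$.

Take a variation $\varphi$, and enlarge $K$ to a rectangle containing it in
its interior. Lift $\varphi$ to $M\times\mathbb{S}^1$ as
$(\varphi(t,s,\eps),\om(s,\eps))$, \emph{with the angle independent of $t$}.
Pull back all the forms by this map, and put
\begin{gather*}
a:=(\alpha\wedge\eta)(\ptl_s,\ptl_\eps),\qquad
b:=(\beta\wedge\eta)(\ptl_s,\ptl_\eps),\\
\bu:=\Theta(\ptl_t),\qquad\br:=\Theta(\ptl_s),\qquad\be:=\Theta(\ptl_\eps).
\end{gather*}
At $t=0$ the lift sends $\ptl_s$ to $G$, so that $\br=0$, $b=0$ and $a=v>0$.

The horizontal part of $\varphi_s\times\varphi_\eps$ is $b\,Z-a\,JZ$.
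Therefore, for small $t$, we have $A=B+E$ with
\[
B(t):=\iint_K a\,ds\,d\eps,\qquad
E(t):=\iint_K\frac{b^2}{\sqrt{a^2+b^2}+a}\,ds\,d\eps\geq0.
\]
The volume form of $M$ is $\alpha\wedge\beta\wedge\eta$, and
\eqref{eq:structure} gives
\begin{equation}
\label{eq:pc}
d(\alpha\wedge\eta)+2\la\,\alpha\wedge\beta\wedge\eta
=\xi\wedge\beta\wedge\eta.
\end{equation}
We apply Stokes' theorem, which holds for $C^1$ maps, on $[0,t]\times K$. The
lateral boundary does not contribute since $\varphi_t=0$ there. We obtain
\begin{equation}
\label{eq:det}
(B+2\la V)'(t)=\iint_K\det(\bu,\br,\be)\,ds\,d\eps.
\end{equation}
This vanishes at $t=0$, where $\br=0$. Also $E\geq0=E(0)$, so $E'(0)=0$
whenever $A'(0)$ exists. (It does exist when the tangent maps of the
immersions are $dF+O(t)$, for then $E=O(t^2)$.) This proves (i).

Under the hypotheses of (ii) the functions $a,b,\bu,\br,\be$ are $C^1$. From
now on everything is evaluated at $t=0$. As $\br$ and $b$ vanish there,
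\eqref{eq:det} and the definition of $E$ give
\begin{equation}
\label{eq:sum}
(A+2\la V)''(0)=\iint_K\Big\{\det(\bu,\br_t,\be)+\frac{b_t^2}{v}\Big\}
\,ds\,d\eps.
\end{equation}
Evaluating $d\Theta(G,\cdot)=L\Theta$ on $\ptl_\eps$ and on $\ptl_t$ we get
$\be_s=L\be$ and $\br_t=\bu_s-L\bu$. The first equation shows that
$\be=(v_{ss}/2,v_s/2,v)$. Next,
$vf=\escpr{U,F_s\times F_\eps}=\eta(U)\,v_s/2-\beta(U)\,v$. So, with
$\mu:=\eta(U)/v$ and a suitable $C^1$ function $g$, we can write
\[
\bu=\mu\,\be-(g,f,0),\qquad\text{whence}\qquad
\br_t=\mu_s\,\be-(g_s+4cf,\;f_s-g,\;-2f).
\]
Let $P:=(vf)_s-vg$. From $b=\br_2\be_3-\br_3\be_2$ we get $b_t=-P$, and
\[
\det(\bu,\br_t,\be)=
\begin{vmatrix}
g&f&0\\
g_s+4cf&f_s-g&-2f\\
v_{ss}/2&v_s/2&v
\end{vmatrix}
=gP-vfg_s-(v_{ss}+4cv)\,f^2.
\]
Since $gP+P^2/v=\big((vf)_s\big)^2/v-g\,(vf)_s$, the integrands in
\eqref{eq:sum} and \eqref{eq:second} differ by $(vfg)_s$, whose integral is
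zero.
\end{proof}

\section{Surfaces containing a vertical line}
\label{sec:main}

Let $\sg:\rr\to\rr$ be a $C^n$ function with $n\geq1$, and let
$s\mapsto F(s,\eps)$ be the CC-geodesic of curvature $\la$ which leaves
$\Ga(\eps)$ with angle $\sg(\eps)$. We denote by $\sls$ the surface
parameterized by $F:\rr^2\to M$. As in \cite{hr}, it is said to be immersed
when $F$ is an immersion. We put
\[
k:=\sg'-2\kappa.
\]
The conditions in \cite{hr} are written in terms of the Euclidean angle
$\theta$ of the initial velocity. This is $\theta(\eps)=\sg(\eps)-2\kappa\eps$
if $\kappa\leq0$, and $\theta(\eps)=\sg(\eps)-\eps$ if $\kappa=1$. Hence
$k=\theta'$ in the first case and $k=\theta'-1$ in the second. For instance,
when $\kappa=1$ and $\la=0$ the rulings are great circles, and
\begin{equation}
\label{eq:sphere}
F(s,\eps)=\big(e^{i\eps}\cos s,\;e^{i\theta(\eps)}\sin s\big).
\end{equation}

\begin{theorem}[cf.\ {\cite[Thm.~4.1]{hr}}]
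\label{th:main}
With $c=\la^2+\kappa$, the following statements hold.
\begin{itemize}
\item[(i)] For $c\leq0$ the surface $\sls$ is immersed, of class $C^n$ and
complete. Its singular set is empty if and only if $k\geq0$.
\item[(ii)] For $c>0$ it is an immersed $C^n$ surface if and only if $k+c$
never vanishes. Assume this. Then the singular set is empty if and only if
$k+c>0$. The surface is complete, except precisely when $\kappa=1$, $\la=0$
and $\theta(\rr)\neq\rr$.
\item[(iii)] $\sls$ is vertical if and only if $k\equiv0$.
\item[(iv)] Let $\sls$ be immersed with empty singular set. For a suitable
unit normal, the rulings are characteristic curves, the mean curvature is
$\la$, and $\sls$ is volume-preserving area-stationary.
\item[(v)] Let $\kappa=-1$, $\la^2<1$ and $\theta\in C^2$ with
$\theta'\geq0$, so that $\sls$ is complete and has no singular points. If
$\theta'\leq2(1-\la^2)$ everywhere, then $\sls$ is strictly stable. Otherwise
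it is not strongly stable.
\item[(vi)] Let $\Sg$ be a complete, connected, orientable $C^1$ surface in
$M$ with constant mean curvature $\la$ and no singular points. If $\Sg$
contains a vertical line, then it is congruent to $\sls$ for some
$\sg\in C^1$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $F(s,\eps)=\Phi(s,\eps,\delta(\eps))$ with
$\delta(\eps):=\sg(\eps)-2\kappa\eps$. Thus $F$ is $C^n$, and so is the angle
$\sg(\eps)-2\la s$ of $F_s$. As $d\delta=k\,d\eps$, Lemma~\ref{lem:cyl} gives
\begin{equation}
\label{eq:tangent}
F_s=Z,\qquad F_\eps=-\la kS^2\,Z+kSC\,JZ+v\,T,\qquad v=1+kS^2.
\end{equation}

\emph{Immersion, singular points and verticality.} The map $F$ fails to be an
immersion exactly where $v=kSC=0$. Since $v=0$ forces $kS\neq0$, this means
that $c>0$, $C=0$, $S^2=1/c$ and $k=-c$. For an immersion, the singular
points are the zeros of $v$. The range of $S^2$ is $[0,\infty)$ if $c\leq0$,
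and $[0,1/c]$ if $c>0$. So $v$ has no zeros if and only if $k\geq0$,
respectively $k>-c$, and then $v>0$. Finally, $T$ is tangent exactly where
$kSC=0$. This proves (i), (ii) and (iii), apart from completeness. Statement
(iv) follows from Proposition~\ref{prop:var}\,(i).

\emph{Stability.} From $(S^2)''=2-4cS^2$ we get $v_{ss}+4cv=2(k+2c)$. Hence,
in the situation of (v), formula \eqref{eq:second} becomes \eqref{eq:intro}.
If $\theta'\leq2(1-\la^2)$, both terms of the integrand are nonnegative. The
integral then vanishes only if $(vf)_s=0$, and so, $f$ having compact
support, exactly when $f=0$. This is strict stability.

Suppose instead that $\theta'>2(1-\la^2)$ on some interval. Take
$vf=\chi(\eps)\,\zeta(s/j)$, where $\chi\not\equiv0$ is a test function on
that interval and $\zeta$ is a test function equal to $1$ on $[-1,1]$. As
$v\geq1$, the first term in \eqref{eq:intro} contributes $O(1/j)$, whereas
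the contribution of the second stays below a negative constant. So the
integral is negative for large $j$, and it remains negative if we replace $f$
by a $C^1$-close test function. The $C^2$ variation $\exp_F(tf\nu_h)$ then
shows that $\sls$ is not strongly stable.

\emph{Completeness.} Let $F$ be an immersion. The induced metric on $\rr^2$
is $\alpha^2+\beta^2+\eta^2$, and it is complete if and only if $s$ and
$\eps$ are bounded on every curve of finite length. Fix such a curve. By
\eqref{eq:cyl},
\[
C\,ds=C\alpha+\la S\beta,\qquad d(s+\la\eps)=\alpha+\la\eta,\qquad
C\,d\eps=C\eta-S\beta.
\]
Assume $\la\neq0$, and let $m:=|C|\,(C^2+\la^2S^2)^{-1/2}$. By the first
identity $\int_0^sm$ is bounded on the curve. The integral of $m$ diverges on
both half-lines: $m$ is periodic if $c>0$, while for $c\leq0$ we have
$|S|\leq|s|\,C$ and so $m\geq(1+\la^2s^2)^{-1/2}$. Thus $s$ is bounded, and
by the second identity so is $\eps$.

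Assume $\la=0$. Then $ds=\alpha$, so $s$ has a limit $s_0$ at the end of the
curve. If $C(s_0)\neq0$, the third identity bounds $\eps$. Otherwise
$\kappa=1$, and the identity $S\,d\theta=S\eta+C\beta$ bounds $\theta(\eps)$.
Now $\theta'=k+c$ never vanishes, so $\eps$ is bounded provided
$\theta(\rr)=\rr$. Conversely, let $\kappa=1$ and $\theta(\rr)\neq\rr$. By
\eqref{eq:sphere} the line $s=\pi/2$ has length element $|d\theta|$, so one
of its halves has finite length. This completes (i), (ii) and (v).

\emph{Classification.} Let $\Sg$ be as in (vi). After a congruence, $\Ga$ is
a curve in $\Sg$. By Peano's theorem and completeness, through each point of
$\Sg$ there is a characteristic curve defined on $\rr$. It is a CC-geodesic
of curvature $\la$ by Section~\ref{subsec:surfaces}, and hence it is unique.
So $Z$ has a continuous flow. Applied to $\Ga$, this flow gives a continuous
map $\hat F:\rr^2\to\Sg$, whose composition with the immersion of $\Sg$ is
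$F(s,\eps)=\Phi(s,\eps,\delta(\eps))$ for some continuous function $\delta$.

We claim that $\delta$ is $C^1$. Write a neighborhood of $\Ga(\eps_0)$ in
$\Sg$ as a regular level set $\{\rho=0\}$ of a $C^1$ function. Then
$(\rho\circ\Phi)(s,\eps,\delta(\eps))=0$ for $(s,\eps)$ near $(0,\eps_0)$. By
\eqref{eq:cyl}, as $s\to0$ the vector $\Phi_\delta/S$ tends to $JZ=-\nu_h$,
which is not tangent to $\Sg$. So $(\rho\circ\Phi)_\delta\neq0$ at
$(s,\eps_0,\delta(\eps_0))$ for a small fixed $s\neq0$, and the implicit
function theorem proves the claim.

Thus $\hat F$ is $C^1$ and \eqref{eq:tangent} holds. The equation
$\escpr{F_\eps,N}=0$ reads $\mnh\,v_s=2\escpr{N,T}\,v$. Since $\mnh>0$ and
$v(0,\eps)=1$, this linear equation forces $v>0$. Hence $\hat F$ is a local
isometry from the immersed surface $\sls$ to $\Sg$. Moreover, $\sls$ is
complete. Indeed, in the exceptional case of (ii) one half of the curve
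$\hat F(\pi/2,\cdot)$ would have finite length and so would converge in
$\Sg$, although the continuous field $Z=(-e^{i\eps},0)$ has no limit along
it. A local isometry from a complete surface lifts every $C^1$ path, and
$\Sg$ is connected. Therefore $\hat F$ is onto, which proves (vi).
\end{proof}

Two examples illustrate the changes with respect to \cite{hr}.

\begin{example}[An incomplete surface in $\mm(1)$]
\label{ex:incomplete}
Take $\kappa=1$, $\la=0$ and $\theta(\eps)=\arctan\eps$. As $\theta'>0$, the
map \eqref{eq:sphere} is an immersion without singular points. The curve
$F(\pi/2,\eps)=(0,e^{i\arctan\eps})$, $\eps\geq0$, has length $\pi/2$ and
tends to $(0,i)$, which does not belong to $F(\rr^2)$. So the exception in
Theorem~\ref{th:main}\,(ii) cannot be removed, even if $\sls$ is regarded as
a subset of $\mathbb{S}^3$.
\end{example}

\begin{example}[Entire minimal graphs in $\mm(-1)$]
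In the usual coordinates $(x,y,t)$ of $\mm(-1)$ the surface $\Sg_{0,\sg}$ has
equation $x\sin\theta(t)=y\cos\theta(t)$, see \cite[Ex.~4.3]{hr}. Choose
$\theta(\eps)=\arctan(p\,\eps)$ with $p>0$. By Theorem~\ref{th:main}\,(v),
the entire minimal graph $y=p\,xt$ is strictly stable for $p\leq2$, and it is
not strongly stable for $p>2$. The case $p=1$ is the example given in
\cite[Ex.~4.4]{hr} for the Bernstein problem.
\end{example}

\begin{thebibliography}{99}

\bibitem{bgg}
R.~Bryant, P.~Griffiths and D.~Grossman, \emph{Exterior differential systems
and Euler--Lagrange partial differential equations}, Chicago Lectures in
Mathematics, University of Chicago Press, 2003.

\bibitem{ch}
J.-H. Cheng and J.-F. Hwang, \emph{Properly embedded and immersed minimal
surfaces in the Heisenberg group}, Bull. Austral. Math. Soc. \textbf{70}
(2004), 507--520.

\bibitem{chmy}
J.-H. Cheng, J.-F. Hwang, A.~Malchiodi and P.~Yang, \emph{Minimal surfaces in
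pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{4} (2005), 129--177.

\bibitem{dgnp}
D.~Danielli, N.~Garofalo, D.~M. Nhieu and S.~D. Pauls, \emph{Instability of
graphical strips and a positive answer to the Bernstein problem in the
Heisenberg group $\mathbb{H}^1$}, J. Differential Geom. \textbf{81} (2009),
251--295.

\bibitem{dgnp-stable}
D.~Danielli, N.~Garofalo, D.~M. Nhieu and S.~D. Pauls, \emph{The Bernstein
problem for embedded surfaces in the Heisenberg group $\mathbb{H}^1$},
Indiana Univ. Math. J. \textbf{59} (2010), 563--594.

\bibitem{fcs}
D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable
minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm.
Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{gr-stable}
M.~Galli and M.~Ritor\'e, \emph{Area-stationary and stable surfaces of class
$C^1$ in the sub-Riemannian Heisenberg group $\mathbb{H}^1$}, Adv. Math.
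\textbf{285} (2015), 737--765.

\bibitem{gr}
M.~Galli and M.~Ritor\'e, \emph{Regularity of $C^1$ surfaces with prescribed
mean curvature in three-dimensional contact sub-Riemannian manifolds}, Calc.
Var. Partial Differential Equations \textbf{54} (2015), 2503--2516.

\bibitem{hp}
R.~K. Hladky and S.~D. Pauls, \emph{Constant mean curvature surfaces in
sub-Riemannian geometry}, J. Differential Geom. \textbf{79} (2008), 111--139.

\bibitem{hrr}
A.~Hurtado, M.~Ritor\'e and C.~Rosales, \emph{The classification of complete
stable area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv.
Math. \textbf{224} (2010), 561--600.

\bibitem{hr2}
A.~Hurtado and C.~Rosales, \emph{Existence, characterization and stability of
Pansu spheres in sub-Riemannian $3$-space forms}, Calc. Var. Partial
Differential Equations \textbf{54} (2015), 3183--3227.

\bibitem{hr}
A.~Hurtado and C.~Rosales, \emph{Strongly stable surfaces in sub-Riemannian
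$3$-space forms}, Nonlinear Anal. \textbf{155} (2017), 115--139. Statements
and numbering are quoted from arXiv:1610.04408.

\bibitem{rosales}
C.~Rosales, \emph{Complete stable CMC surfaces with empty singular set in
Sasakian sub-Riemannian $3$-manifolds}, Calc. Var. Partial Differential
Equations \textbf{43} (2012), 311--345.

\end{thebibliography}

\end{document}
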